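\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\xx}{{\underline{x}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\numberwithin{thm}{section}

\begin{document}

\title{On a question of Avramov, Buchweitz, and \c Sega}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutative form of Tachikawa's first conjecture predicts that a
Cohen--Macaulay ring $R$ with canonical module $\omega$ is Gorenstein if
$\Ext^i_R(\omega,R)=0$ for all $i>0$. It is not known whether vanishing for
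all large $i$ is enough, even for graded domains. We give a partial answer.
It is enough for standard graded Cohen--Macaulay domains of regularity at
most $20$, and for those whose $h$-polynomial is squarefree or has only real
roots. The general question remains open.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

H.~Tachikawa \cite{Tachikawa} conjectured that a finite dimensional algebra
$\Lambda$ over a field $k$ is self-injective whenever
$\Ext^i_\Lambda(\Hom_k(\Lambda,k),\Lambda)=0$ for all $i>0$. L.~Avramov,
R.-O.~Buchweitz, and L.~\c Sega \cite{ABS} formulated a version for
commutative local rings $R$, with a dualizing complex in place of the vector
space dual. They also asked whether the vanishing of $\dim R+1$ consecutive
$\Ext$ modules is sufficient. B.~B\"ohmler and R.~Marczinzik \cite{BM} have
recently shown that it is not. The following weaker form of the question is
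untouched by their example.

\begin{question}[EV]
Let $R$ be a Cohen--Macaulay ring, local or positively graded, with canonical
module $\omega$. If $\Ext^i_R(\omega,R)=0$ for all $i\gg0$, must $R$ be
Gorenstein?
\end{question}

When $\Ext^i_R(\omega,R)$ vanishes for \emph{all} $i>0$, the ring $R$ is known
to be Gorenstein if it is generically Gorenstein \cite{ABS,HH}. J.~Lyle,
J.~Monta\~no, and K.~Sather-Wagstaff \cite{LMSW} reached the same conclusion
for positively graded algebras over a field of characteristic different from
two. These results do not answer EV for domains, because they need vanishing
in low degrees.

A local ring is \emph{Tor-persistent} \cite{AINS} if each finitely generated
module $M$ with $\Tor_i(M,M)=0$ for $i\gg0$ has finite projective dimension.
The answer to EV is yes when $R$ has a Tor-persistent Artinian reduction.
By \cite[Corollary B]{TP}, every local ring of residue characteristic two is
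Tor-persistent, which disposes of EV in that characteristic. The same paper
constructs rings that are not Tor-persistent, so this approach cannot work in
general.

We have not been able to settle EV. Our main theorem shows that a graded
domain for which it fails would have a very special Hilbert series. For a
polynomial $g$ with $g(0)\neq0$ we write $g^*(t)=t^{\deg g}g(1/t)$.

\begin{main}
Let $R$ be a positively graded Cohen--Macaulay domain over a field of
characteristic different from two. Write its Hilbert series as
\[
H_R(t)=\frac{h(t)}{(1-t^{d_1})\cdots(1-t^{d_n})},
\]
where $n=\dim R$, the $d_j$ are positive integers, and $h\in\Z[t]$. Suppose
that $\Ext^i_R(\omega,R)=0$ for all $i\gg0$ and that $R$ is not Gorenstein.
Then $h$ is monic, and there is a monic irreducible polynomial $f\in\Z[t]$ of
degree at least $3$, with $f(0)=1$ and with no root on the unit circle, such
that
\begin{equation}\label{divides}
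f(t)^2\,f^*(t)\,f(t^2)\,f^*(t^2)\quad\text{divides}\quad h(t).
\end{equation}
\end{main}

If $R$ is standard graded, we may take every $d_j$ to be $1$. Then $h$ is the
$h$-polynomial of $R$, and its degree is the Castelnuovo--Mumford regularity
$\reg R$. This leads to the following cases of EV, in which the codimension,
the multiplicity, and the type are unrestricted.

\begin{thm}\label{cases}
Let $R$ be a standard graded Cohen--Macaulay domain over any field, with
$h$-polynomial $h$. Assume one of the following:
\begin{enumerate}
\item $\reg R\le 20$;
\item every multiple root of $h$ lies on the unit circle;
\item all roots of $h$ are real.
\end{enumerate}
If $\Ext^i_R(\omega,R)=0$ for all $i\gg0$, then $R$ is Gorenstein.
\end{thm}

Since $\reg R=\dim R+a(R)$, condition (1) covers all such domains of dimension
at most $21$ with negative $a$-invariant. In characteristic zero these include
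all standard graded rational singularities of dimension at most $21$.

The proof rests on two divisibility relations for Hilbert series. The first is
the usual formula for the Euler characteristic of $\Tor$. Hilbert series were
already applied to this problem in \cite{ABS}, and we claim no novelty for
that relation or for its consequence that $h$ is monic. The second comes from
splitting the tensor square of a resolution into its symmetric and alternating
parts. We take this idea from \cite{LMSW}, where it is applied when all higher
$\Tor$ modules vanish. What we add is a comparison of the two relations at the
roots of $h$, which needs only eventual vanishing. For the related problem of
the growth of the Betti numbers of $\omega$ over graded domains, see
K.~Kimura \cite{Kimura}.

Section~\ref{proof} contains the reduction to Artinian rings and the proofs of
both theorems. It ends with an example showing that the method cannot improve
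the number $20$. The computation with the square of a resolution is carried
out in an appendix.

All rings below are commutative. A \emph{positively graded} algebra over a
field $k$ is a finitely generated algebra $R=\bigoplus_{j\ge0}R_j$ with
$R_0=k$. It is \emph{standard graded} if it is generated by $R_1$. The Hilbert
series of a graded module $M$ is $H_M(t)=\sum_j(\dim_kM_j)t^j$. Roots of
polynomials are taken in $\C$.

\section{Proof of the Main Theorem}\label{proof}

Our first task is to pass to an Artinian ring. The assumption that $R$ is a
domain enters only here, through a theorem of R.~Stanley
\cite[Theorem 4.4]{Stanley}: a positively graded Cohen--Macaulay domain $R$ of
dimension $n$ is Gorenstein if and only if $H_R(1/t)=(-1)^nt^aH_R(t)$ for some
integer $a$.

\begin{lemma}\label{reduce}
Let $R$ be a positively graded Cohen--Macaulay $k$-algebra with
$\Ext^i_R(\omega,R)=0$ for $i\gg0$. Let $\xx=x_1,\dots,x_n$ be a homogeneous
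system of parameters, and put $A=R/(\xx)$ and $E=\Hom_k(A,k)$. Then
$\Tor^A_i(E,E)=0$ for $i\gg0$. If $R$ is a domain and is not Gorenstein, then
$H_A\neq H_A^*$.
\end{lemma}

\begin{proof}
The sequence $\xx$ is regular on $R$ and on $\omega$. Induction on $j$, with
the long exact sequences for multiplication by $x_j$, gives
$\Ext^i_R(\omega,R/(x_1,\dots,x_j))=0$ for $i\gg0$. Reducing a free resolution
of $\omega$ modulo $\xx$ yields a free resolution of $\omega/\xx\omega$ over
$A$, and this module is isomorphic to $E$ up to a shift. Since
$A\cong\Hom_k(E,k)$, we obtain, up to a shift,
\[
\Ext^i_R(\omega,A)\cong\Ext^i_A(E,A)\cong\Hom_k(\Tor_i^A(E,E),k).
\]
This proves the first assertion. For the second, note that
\begin{equation}\label{sop}
H_A(t)=H_R(t)\prod_{j=1}^n(1-t^{\deg x_j}).
\end{equation}
If $H_A=H_A^*$, then $H_R$ satisfies Stanley's functional equation, and $R$ is
Gorenstein.
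\end{proof}

By \eqref{sop}, the polynomial $h$ of the Main Theorem satisfies
\begin{equation}\label{compare}
h(t)\prod_{j=1}^n(1-t^{\deg x_j})=H_A(t)\prod_{j=1}^n(1-t^{d_j}).
\end{equation}
Thus $h$ and $H_A$ have the same leading coefficient. They also have the same
roots off the unit circle, with the same multiplicities. If $f$ has no root on
the unit circle, then neither does the product in \eqref{divides}. The Main
Theorem therefore follows from Lemma~\ref{reduce} and the next statement, which
does not involve domains.

\begin{thm}\label{artinian}
Let $A$ be a positively graded Artinian algebra over a field $k$ of
characteristic different from two. Put $h=H_A$ and $E=\Hom_k(A,k)$. Assume
that
\begin{equation}\label{hyp}
\Tor_i^A(E,E)=0\ \text{ for } i\gg0\qquad\text{and}\qquad h\neq h^*.
\end{equation}
Then $h$ is monic, and \eqref{divides} holds for a monic irreducible
$f\in\Z[t]$ of degree at least $3$ that has $f(0)=1$ and no root on the unit
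circle.
\end{thm}

The proof of Theorem~\ref{artinian} comes after some preparation, during which
we keep its notation and hypotheses. Observe that $h(0)=1$, so that $h^*$ is
monic. The coefficients of $h$ are nonnegative, so $h$ has no positive real
root.

\begin{prop}\label{tworelations}
Both
\[
\frac{h^*(t)^2}{h(t)}\qquad\text{and}\qquad\frac{h(t)\,h^*(t^2)}{h(t^2)}
\]
belong to $\Z[t]$. In particular, $h$ is monic.
\end{prop}

\begin{proof}
Put $s=\deg h$. Then $H_E(t)=h(1/t)=t^{-s}h^*(t)$. By
Corollary~\ref{laurent}, applied to $M=E$, each of the two displayed functions
lies in $\Z[t,t^{-1}]$. Neither has a pole at $0$, because $h(0)=1$. Hence both
lie in $\Z[t]$. The leading coefficient of $h$ is positive and divides that of
$(h^*)^2$, which is $1$.
\end{proof}

For a nonzero complex number $z$, let $m(z)\geq 0$ be its multiplicity as a
root of $h$, and put
\[
\alpha(z)=m(z)-m(1/z).
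\]
The multiplicity of $z$ as a root of $h^*$ is $m(1/z)$. Since squaring is
unramified away from $0$, its multiplicity as a root of $h(t^2)$ is $m(z^2)$,
and as a root of $h^*(t^2)$ it is $m(1/z^2)$. Proposition~\ref{tworelations}
thus has the following consequence.

\begin{cor}\label{ineq}
For every nonzero $z\in\C$ we have
\[
m(z)\le 2\,m(1/z)\qquad\text{and}\qquad \alpha(z^2)\le m(z).
\]
\end{cor}

The second inequality produces new roots of $h$ as square roots of old ones.
To count them we need to know that they really are new, and the next lemma
arranges this.

\begin{lemma}\label{choose}
There is a monic irreducible factor $f\in\Z[t]$ of $h$ with the following
properties:
\begin{enumerate}
\item $\alpha(y)>0$ for every root $y$ of $f$;
\item $f$ has no root on the unit circle;
\item $\alpha(z)=0$ for every root $z$ of $f(t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of nonzero $z\in\C$ with $\alpha(z)\neq0$. This is a finite
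set of algebraic numbers. It is closed under inversion, because
$\alpha(1/z)=-\alpha(z)$. It is not empty, because $h$ and $h^*$ are distinct
monic polynomials. As $h$ has rational coefficients, $\alpha$ takes the same
value at any two algebraic numbers that are conjugate over $\Q$. If $|z|=1$,
then $1/z=\overline z$, and so $\alpha(z)=0$. Hence $Z$ does not meet the unit
circle.

Choose $w\in Z$ for which the positive number $\bigl|\log|w|\bigr|$ is least.
Replacing $w$ by $1/w$ if necessary, we may assume that $\alpha(w)>0$. Then $w$
is a root of the monic polynomial $h$, so its minimal polynomial $f$ lies in
$\Z[t]$ and divides $h$. Every root of $f$ is conjugate to $w$, which gives (1)
and (2).

Let $v$ be a square root of $w$. Then
$\bigl|\log|{\pm v}|\bigr|=\frac12\bigl|\log|w|\bigr|$, so neither $v$ nor $-v$
lies in $Z$. If $z$ is a root of $f(t^2)$, some automorphism of $\overline\Q$
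takes $z^2$ to $w$, and hence takes $z$ to $v$ or to $-v$. Therefore
$\alpha(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{artinian}]
We know from Proposition~\ref{tworelations} that $h$ is monic. Take $f$ as in
Lemma~\ref{choose}.

Let $y$ be a root of $f$. Then
\[
m(1/y)<m(y)\le 2\,m(1/y)
\]
by Lemma~\ref{choose}(1) and Corollary~\ref{ineq}. It follows that
$m(1/y)\ge1$ and $m(y)\ge2$. Since $f$ has simple roots, both $f^2$ and $f^*$
divide $h$.

Next let $z$ be a root of $f(t^2)$. Corollary~\ref{ineq} gives
$m(z)\ge\alpha(z^2)>0$, and Lemma~\ref{choose}(3) gives $m(1/z)=m(z)$. The
roots of $f(t^2)$ are simple, because $f(0)\neq0$, and their inverses are the
roots of $f^*(t^2)$. So both $f(t^2)$ and $f^*(t^2)$ divide $h$.

We claim that the four polynomials $f(t)$, $f^*(t)$, $f(t^2)$, $f^*(t^2)$ are
pairwise coprime. The function $\alpha$ is positive at the roots of the first,
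negative at the roots of the second, and zero at the roots of the last two.
This leaves only the pair $f(t^2)$, $f^*(t^2)$, and the square of a common root
of these would be a common root of $f$ and $f^*$. The claim follows, and with
it \eqref{divides}.

Finally, $f(0)$ divides $h(0)=1$. If $f(0)$ were $-1$, the monic polynomial $f$
would have a positive real root, and $h$ has none. So $f(0)=1$. A monic
polynomial of degree one or two with constant term $1$ satisfies $f=f^*$,
whereas our $f$ is coprime to $f^*$. Hence $\deg f\ge3$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{proof}[Proof of Theorem~\ref{cases}]
Let $A$ and $E$ be as in Lemma~\ref{reduce}. Suppose first that the ground
field has characteristic two. Then $A$ is Tor-persistent by
\cite[Corollary B]{TP}, so $E$ has finite projective dimension. As $A$ is
Artinian and local, $E$ is free. Thus $A$ is Gorenstein, and so is $R$.

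Now let the characteristic be different from two, and suppose that $R$ is not
Gorenstein. Take $f$ as in the Main Theorem. By \eqref{divides},
\[
\reg R=\deg h\ge 7\deg f\ge21,
\]
so (1) fails. Each root of $f$ is a multiple root of $h$ off the unit circle,
so (2) fails. If $z$ is a root of $f(t^2)$, then $z$ and $-z$ are nonzero roots
of $h$ off the unit circle, and hence roots of $H_A$ by \eqref{compare}. Since
$H_A$ has no positive real root, $z$ is not real. So (3) fails as well.
\end{proof}

The relations in Proposition~\ref{tworelations} cannot give a better bound on
the regularity. Let $f=1+3t+2t^2+t^3$, and put
\[
h(t)=f(t)^2f^*(t)f(t^2)f^*(t^2).
\]
This polynomial has degree $21$, positive coefficients, and constant term $1$.
We have $h^*/h=f^*/f\neq1$, and
\[
\frac{h^*(t)^2}{h(t)}=h(t)\frac{f^*(t)^2}{f(t)^2}
\qquad\text{and}\qquad
\frac{h(t)h^*(t^2)}{h(t^2)}=h(t)\frac{f^*(t^2)}{f(t^2)}
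\]
are both polynomials. We do not know whether any algebra satisfies
\eqref{hyp}. The method also says nothing about rings that are not graded, or
about graded rings that have zerodivisors and a symmetric Hilbert series.

\appendix

\section{The Square of a Resolution}

Here we compute the Euler characteristics used in
Proposition~\ref{tworelations}. The computation is of the kind made in
\cite{LMSW}. We give it in full because our complexes may have homology in
several degrees.

Let $A$ be a positively graded Artinian algebra over a field $k$ of
characteristic different from two.

\begin{defn}
A complex $C$ of graded $k$-vector spaces is \emph{locally finite} if
$\bigoplus_i(C_i)_j$ is finite dimensional for every $j$ and is zero for
$j\ll0$. Its \emph{Euler characteristic} is the Laurent series
\[
\chi(C)=\sum_{i,j}(-1)^i\dim_k(C_i)_j\,t^j\in\Z((t)).
\]
\end{defn}

In each internal degree such a complex is a bounded complex of finite
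dimensional spaces, so $\chi(C)$ can be computed from the homology of $C$. In
particular, $\chi(C)$ is a Laurent polynomial when the total homology of $C$ is
finite dimensional.

Let $M$ be a nonzero finitely generated graded $A$-module and $F$ its minimal
graded free resolution. Fix a homogeneous basis of $F$ over $A$. For a basis
element $e$, write $|e|$ for its homological degree and $\deg e$ for its
internal degree. By minimality, $\deg e\ge|e|+j_0$, where $j_0$ is the least
degree in which $M$ is nonzero. Hence $F$ and $F\otimes_AF$ are locally finite,
and
\[
P(t)=\sum_e(-1)^{|e|}t^{\deg e}
\]
is a well-defined Laurent series. Computing $\chi(F)$ from the terms of $F$ and
from its homology gives $H_A(t)P(t)=H_M(t)$.

The formula $\sigma(u\otimes v)=(-1)^{|u||v|}v\otimes u$ defines an $A$-linear
involution of the complex $C=F\otimes_AF$ that preserves both degrees. Since
$2$ is invertible, $C$ is the direct sum of the subcomplexes $C^+$ and $C^-$ on
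which $\sigma$ acts as $1$ and as $-1$.

\begin{lemma}\label{square}
We have
\[
\chi(C^+)+\chi(C^-)=H_A(t)P(t)^2\qquad\text{and}\qquad
\chi(C^+)-\chi(C^-)=H_A(t)P(t^2).
\]
\end{lemma}

\begin{proof}
The elements $e\otimes e'$ form a basis of $C$ over $A$, and this gives the
first formula. For $e\neq e'$, the free module spanned by $e\otimes e'$ and
$e'\otimes e$ is the sum of a free submodule of $C^+$ and a free submodule of
$C^-$. These have rank one and their generators have the same degrees, so their
contributions to $\chi(C^+)-\chi(C^-)$ cancel. The element $e\otimes e$ has
even homological degree and internal degree $2\deg e$, and $\sigma$ multiplies
it by $(-1)^{|e|}$. It therefore contributes $(-1)^{|e|}t^{2\deg e}H_A(t)$.
Summing over $e$ gives the second formula.
\end{proof}

\begin{cor}\label{laurent}
If $\Tor^A_i(M,M)=0$ for $i\gg0$, then
\[
\frac{H_M(t)^2}{H_A(t)}\qquad\text{and}\qquad
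\frac{H_A(t)\,H_M(t^2)}{H_A(t^2)}
\]
belong to $\Z[t,t^{-1}]$.
\end{cor}

\begin{proof}
Each $\Tor_i^A(M,M)$ is finite dimensional, so the hypothesis says that $C$ has
finite dimensional total homology. The same holds for its summands $C^+$ and
$C^-$. Thus $\chi(C^+)$ and $\chi(C^-)$ lie in $\Z[t,t^{-1}]$. Now substitute
$P=H_M/H_A$ in Lemma~\ref{square}.
\end{proof}

\end{document}
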